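\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{colonequals}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
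\newcommand{\bs}{\boldsymbol}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\vf}{\varphi}

\begin{document}

\title[Wiles defect and Koszul homology]{Wiles defect, Koszul homology, \\ and free summands}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brochard, Iyengar, and Khare computed the Wiles defect of a module, and showed that when it vanishes the ring is complete intersection and, under a condition on ranks, the module is free. We give a short proof of their theorem. A single commutative diagram produces both the equations of the ring and a free summand of the module. The proof does not use the criterion of Wiles and Lenstra, Wiebe's theorem, or duality for Gorenstein rings.
\end{abstract}

\maketitle

\section{Introduction}

The numerical criterion of Wiles~\cite{Wiles} and Lenstra~\cite{Lenstra} recognizes complete intersections by comparing the lengths of two modules over a discrete valuation ring. Diamond~\cite{Diamond} found a version for modules, which also detects freeness. In number theory it is applied to a deformation ring acting on the cohomology of a modular curve, where it carries modularity from minimal to non-minimal level. Brochard, Iyengar, and Khare~\cite{BIK} sharpened these results using the Wiles defect of \cite{BKM}. The purpose of this note is to give a simpler proof of their main theorem.

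Throughout, $\mco$ is a discrete valuation ring, $A$ is a commutative noetherian local ring with maximal ideal $\fm$, and $\lambda\colon A\to\mco$ is a surjective homomorphism with kernel $\fp$. We assume that the $\mco$-module $\Phi_A\colonequals\fp/\fp^2$ has finite length. The ring $A$ need not be complete, nor an $\mco$-algebra, and nothing is assumed about its depth or dimension.

Let $M$ be a finitely generated $A$-module, and write $M[\fa]$ for the submodule of elements killed by an ideal $\fa$. Set $I\colonequals A[\fp]$ and $d\colonequals\rank_{\mco}M[\fp]$. The \emph{congruence module} and the \emph{Wiles defect} of $M$ are
\begin{equation}
\label{eq:defect}
\Psi_A(M)\colonequals\frac{M}{M[\fp]+M[I]}
\quad\text{and}\quad
\delta_A(M)\colonequals d\cdot\length\Phi_A-\length\Psi_A(M)\,.
\end{equation}
Lengths are over $\mco$ unless indicated otherwise. We say that $M$ has \emph{rank at most $d$} at a minimal prime $\fq$ if $\length_{A_\fq}M_\fq\le d\cdot\length_{A_\fq}A_\fq$; this holds, in particular, if $M_\fq$ is generated by $d$ elements. We write $e_A(-)$ for Hilbert--Samuel multiplicity, computed in dimension $\dim A$.

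Here is the theorem; see \cite[Theorems~1.2 and~4.9]{BIK}.

\begin{theorem}
\label{th:main}
Assume $\depth_AM\ge1$.
\begin{enumerate}[\quad\rm(1)]
\item
One has $\length\Psi_A(M)=d\cdot\length\Psi_A(A)-\length(M[\fp]/IM)$; equivalently,
\[
\delta_A(M)=d\cdot\delta_A(A)+\length(M[\fp]/IM)\,.
\]
\item
One has $\delta_A(M)\ge0$.
\item
If $M_\fp\ne0$ and $\delta_A(M)=0$, then $A$ is complete intersection of dimension one, and $M\cong A^d\oplus W$ with $d\ge 1$ and $W_\fp=0$. In particular, $M$ is faithful.
\item
If, in the situation of \emph{(3)}, the module $M$ has rank at most $d$ at every minimal prime of $A$, or if $e_A(M)\le d\cdot e_A(A)$, then $M$ is free.
\end{enumerate}
\end{theorem}

The decomposition in (3) is not stated in \cite{BIK}. It is due to Iyengar, Khare, and Manning~\cite[Theorem~9.6]{IKM}, who also treat primes $\fp$ of positive height.

The substance of the theorem lies in (3) and (4), and the proofs in \cite{BIK,IKM} have two stages. The first shows that $A$ is complete intersection. For this one passes to the image of $A$ in the endomorphism ring of $M$, compares the defects over the two rings, and invokes the criterion of Wiles and Lenstra, in the form given in \cite[Appendix]{FKR}. That criterion can be deduced from a theorem of Wiebe~\cite{Wiebe}; see \cite[\S3]{Iyengar}. Wiebe's theorem, in turn, is proved by approximating the relations of the ring by regular sequences and computing the socles of the resulting Gorenstein rings; see \cite[Theorem~2.3.16]{BH} and \cite[Proposition~2.1]{SS}. The second stage establishes freeness, by cutting $A$ down to an artinian Gorenstein ring and using its self-injectivity.

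We replace both stages by one construction. After completion, $A$ is a quotient $S/J$ of a regular local ring of dimension $n+1$. Choose $f_1,\dots,f_n$ in $J$ whose linear parts present $\Phi_A$. When $\delta_A(M)=0$, the last term of a free resolution of $M$ over $S$ provides a surjection
\[
M\longrightarrow\bigl(S/(f_1,\dots,f_n)\bigr)^d\,.
\]
As $J$ kills $M$, it follows that $J=(f_1,\dots,f_n)$, and then that $M$ has $A^d$ as a summand. The construction does not require the $f_i$ to form a regular sequence; that they do is read off at the end. So there is no approximation, no reduction to dimension zero, and no separate treatment of the case $M=A$.

The ingredients are classical. The determinant of the relations, and its role as the top component of a map of Koszul complexes, go back to Wiebe~\cite{Wiebe} and Tate~\cite[Appendix]{MR}. They underlie the proof of the criterion for rings by de Smit, Rubin, and Schoof~\cite{dSRS}, and Brochard~\cite{Brochard} used such determinants to prove freeness in another setting. The map from Koszul homology to Tor is also standard. What appears to be new is their use to construct the surjection above.

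Section~\ref{se:congruence} proves (1) and (2), by a variant of the computation in \cite[\S3]{BIK}. Section~\ref{se:koszul} records the commutative square we need, and Section~\ref{se:freeness} deduces (3) and (4). We end with a short, independent proof of the companion result of \cite{BIK} on Gorenstein rings.

\section{Congruence modules}
\label{se:congruence}

In this section we show that the Wiles defect of a module of positive depth is the length of the cokernel of multiplication by one element.

\begin{chunk}
\label{ch:basic}
Since $(\fp/\fp^2)_\fp=0$, Nakayama's lemma gives $\fp A_\fp=0$. Thus $A_\fp$ is the fraction field of $\mco$, and $M[\fp]_\fp=M_\fp$, so $d$ is the dimension of the vector space $M_\fp$. Taking $M=A$ shows that $\rank_\mco I=1$ and $I_\fp=A_\fp$; hence $\lambda(I)\ne0$. As $\mco$ is a domain, it follows that $A[I]=\fp$, and therefore
\[
\Psi_A(A)=\mco/\lambda(I)\,.
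\]
The module $\Psi_A(M)$ is killed by $\fp+I$, so it has finite length.

When $\depth_AM\ge1$, that is, when $M[\fm]=0$, the finitely generated $\mco$-module $M[\fp]$ has no torsion, so it is free of rank $d$.
\end{chunk}

\begin{lemma}
\label{le:length}
Assume $\depth_AM\ge1$, and let $a\in I$ satisfy $\lambda(a)\ne0$. Then
\[
\length\Psi_A(M)=d\cdot\length(\mco/\lambda(a)\mco)-\length(M[\fp]/aM)\,.
\]
If $\lambda(a)$ generates $\lambda(I)$, then $aM=IM$.
\end{lemma}

\begin{proof}
For $b\in I$ and $z\in M$, the elements $az$ and $bz$ lie in the free $\mco$-module $M[\fp]$, and
\[
\lambda(a)\cdot bz=abz=\lambda(b)\cdot az\,.
\]
So $az=0$ implies $bz=0$; thus the map $a\colon M\to M[\fp]$ has kernel $M[I]$. It takes $M[\fp]$ onto $\lambda(a)M[\fp]$, whence $\Psi_A(M)\cong aM/\lambda(a)M[\fp]$. Counting lengths in the chain $\lambda(a)M[\fp]\subseteq aM\subseteq M[\fp]$ gives the formula. If $\lambda(b)=c\lambda(a)$ with $c\in\mco$, the displayed identity gives $bz=c\cdot az\in aM$, which proves the last claim.
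\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\emph{(1)}]
Apply Lemma~\ref{le:length} with $\lambda(a)$ a generator of $\lambda(I)$, and recall that $\Psi_A(A)=\mco/\lambda(I)$. The two equalities are equivalent as $\rank_\mco I=1$.
\end{proof}

Next we apply the same lemma to a determinant.

\begin{chunk}
\label{ch:completion}
Completion is exact, so it commutes with $M\mapsto M[\fa]$. Hence passing to $\widehat A\to\widehat\mco$ and $\widehat M$ replaces $I$, $\Phi_A$, $M[\fm]$, $M[\fp]$, and $\Psi_A(M)$ by their completions. It therefore preserves $d$, the defect $\delta_A(M)$, and the condition $\depth_AM\ge1$.
\end{chunk}

\begin{chunk}
\label{ch:presentation}
Suppose $A$ is complete. By Cohen's structure theorem, $A=S/J$ for a regular local ring $S$. Write $\lambda$ also for the composite $S\to A\to\mco$. As $\mco$ is regular of dimension one, the kernel $P$ of this map is generated by a regular sequence $\bs x=x_1,\dots,x_n$, where $\dim S=n+1$, and the $x_j$ give a basis of the $\mco$-module $P/P^2$; see \cite[Proposition~2.2.4 and Theorem~1.1.8]{BH}.

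The image of $J$ in $P/P^2$ has quotient $\Phi_A$, of finite length, so it is free of rank $n$. Choose $\bs f=f_1,\dots,f_n$ in $J$ lifting a basis of this image, and write
\[
f_i=\sum_{j=1}^n u_{ij}x_j\quad\text{with $u_{ij}\in S$,}\qquad\Delta\colonequals\det(u_{ij})\,.
\]
(If $n=0$, then $\Delta=1$.) The square matrix $(\lambda(u_{ij}))$ presents $\Phi_A$, so $\lambda(\Delta)\ne0$ and $\length\Phi_A=\length(\mco/\lambda(\Delta)\mco)$. By Cramer's rule $\Delta P\subseteq(\bs f)\subseteq J$, so the image of $\Delta$ in $A$ lies in $I$. When $\depth_AM\ge1$, Lemma~\ref{le:length} thus yields
\begin{equation}
\label{eq:determinant}
\delta_A(M)=\length(M[\fp]/\Delta M)\,.
\end{equation}
By \ref{ch:completion}, this proves Theorem~\ref{th:main}(2).
\end{chunk}

\section{Koszul homology}
\label{se:koszul}

In this section $S$ can be any commutative ring and $M$ any $S$-module. For a sequence $\bs g$ in $S$, write $M[\bs g]$ for the submodule killed by the ideal $(\bs g)$.

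\begin{lemma}
\label{le:square}
Let $F\to M$ be a free resolution. For each sequence $\bs g=g_1,\dots,g_n$ in $S$ there is an $S$-linear map
\[
\theta_{\bs g}\colon M[\bs g]\longrightarrow\hh_n(F/\bs gF)\,,
\]
which is bijective when $\bs g$ is regular. If sequences $\bs f$ and $\bs x$ of length $n$ satisfy $f_i=\sum_ju_{ij}x_j$, and $\Delta=\det(u_{ij})$, then the square below commutes, the map on the right being the natural one.
\[
\begin{tikzcd}
M[\bs f]\ar[r,"\theta_{\bs f}"]\ar[d,"\Delta"'] & \hh_n(F/\bs fF)\ar[d]\\
M[\bs x]\ar[r,"\theta_{\bs x}"] & \hh_n(F/\bs xF)
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Let $K(\bs g)$ be the Koszul complex on $\bs g$. The augmentations $F\to M$ and $K(\bs g)\to S/(\bs g)$ induce maps
\[
M[\bs g]=\hh_n(K(\bs g)\otimes_SM)\xleftarrow{\ \cong\ }\hh_n(K(\bs g)\otimes_SF)\longrightarrow\hh_n(F/\bs gF)\,,
\]
and these define $\theta_{\bs g}$. The left one is bijective because tensoring with a nonnegative complex of free modules preserves quasi-isomorphisms. When $\bs g$ is regular, $K(\bs g)\to S/(\bs g)$ is a quasi-isomorphism, so the right one is bijective for the same reason.

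The exterior powers of the map $e_i\mapsto\sum_ju_{ij}e_j$ form a morphism of complexes $K(\bs f)\to K(\bs x)$. It is the identity in degree $0$ and multiplication by $\Delta$ in degree $n$. The maps displayed above are natural with respect to it, so the square commutes.
\end{proof}

\section{Criteria for freeness}
\label{se:freeness}

We return to the setting of the Introduction. Two textbook facts about a regular local ring $S$ will be used.

\begin{chunk}
\label{ch:facts}
For a nonzero finitely generated $S$-module $N$, the Auslander--Buchsbaum formula reads $\pdim_SN=\dim S-\depth_SN$; see \cite[Theorems~1.3.3 and~2.2.7]{BH}. It applies also to the localizations of $S$ at primes, as these are regular~\cite[Corollary~2.2.9]{BH}.

Non-units $f_1,\dots,f_n$ in $S$ form a regular sequence if $\dim S/(\bs f)=\dim S-n$; see \cite[Theorem~2.1.2]{BH}.
\end{chunk}

\begin{proof}[Proof of Theorem~\ref{th:main}\emph{(3)}]
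By \ref{ch:basic} one has $d\ge1$. Assume first that $A$ is complete, and keep the notation of \ref{ch:presentation}. Thus $M[\bs f]=M$ and $M[\bs x]=M[\fp]$. Since $\depth_SM\ge1$ and $\dim S=n+1$, there is a finite free resolution $F$ of $M$ over $S$ with $F_i=0$ for $i>n$. There are then no boundaries in degree $n$, so $\hh_n(F\otimes_SB)$ is a submodule of $F_n\otimes_SB$ for every $S$-algebra $B$.

In particular, $\hh_n(F/\bs xF)$ is the kernel of a map $F_n/\bs xF_n\to F_{n-1}/\bs xF_{n-1}$ of finite free $\mco$-modules, so it is a direct summand of $F_n/\bs xF_n$. By Lemma~\ref{le:square} it is isomorphic to $M[\fp]\cong\mco^d$. Hence there is a map $F_n/\bs xF_n\to\mco^d$ that restricts to an isomorphism on $\hh_n(F/\bs xF)$. Lift it to an $S$-linear map $\pi\colon F_n\to S^d$. Together with Lemma~\ref{le:square}, this gives a commutative diagram
\begin{equation}
\label{eq:diagram}
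\begin{tikzcd}
M\ar[r,"\theta_{\bs f}"]\ar[d,"\Delta"'] & \hh_n(F/\bs fF)\ar[r,"\pi"]\ar[d] & (S/(\bs f))^d\ar[d]\\
M[\fp]\ar[r,"\theta_{\bs x}","\cong"'] & \hh_n(F/\bs xF)\ar[r,"\pi","\cong"'] & (S/(\bs x))^d
\end{tikzcd}
\end{equation}
Since $\delta_A(M)=0$, the map on the left is onto, by \eqref{eq:determinant}. So the composite $\vf$ of the top row is onto modulo $\bs x$, and hence onto, by Nakayama's lemma. As $J$ kills $M$, it kills $(S/(\bs f))^d$. Thus $J=(\bs f)$, and $\vf$ is a surjection $M\to A^d$.

To see that $\bs f$ is regular, let $\fq\supseteq(\bs f)$ be a prime of $S$, with residue field $k(\fq)$. Pick $z\in M$ such that $\vf(z)$ is a basis vector. The image of the cycle $\theta_{\bs f}(z)$ in $F_n\otimes_Sk(\fq)$ is nonzero, for $\pi$ sends it to a basis vector of $k(\fq)^d$. Therefore
\[
\Tor^{S_\fq}_n(M_\fq,k(\fq))=\hh_n(F\otimes_Sk(\fq))\ne0\,,
\]
and $n\le\pdim_{S_\fq}M_\fq\le\height\fq$. It follows that $\dim A\le\dim S-n=1$. Equality holds since $A$ maps onto $\mco$. By \ref{ch:facts} the sequence $\bs f$ is regular, so $A$ is complete intersection.

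For general $A$, the argument applies to $\widehat A$ and $\widehat M$, by \ref{ch:completion}. So $A$ is complete intersection of dimension one, and there is a surjection $\vf\colon\widehat M\to\widehat A^d$. Since $\Hom_{\widehat A}(\widehat M,\widehat A^d)$ is the completion of $\Hom_A(M,A^d)$, some map $M\to A^d$ agrees with $\vf$ modulo $\fm$. By Nakayama's lemma this map is onto, so it splits. Its kernel $W$ has $W_\fp=0$ because $M_\fp$ has dimension $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}\emph{(4)}]
Length and multiplicity are additive on $M\cong A^d\oplus W$. So the first hypothesis gives $W_\fq=0$ for every minimal prime $\fq$, and the second gives $e_A(W)=0$. As $\dim A=1$, in either case $W$ has finite length over $A$. But $M[\fm]=0$, so $W=0$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\begin{chunk}
The same diagram proves Wiebe's theorem. Let $S$ be a regular local ring with regular system of parameters $x_1,\dots,x_n$, let $J$ be an ideal containing elements $f_i=\sum_ju_{ij}x_j$ for $1\le i\le n$, and suppose $\Delta\colonequals\det(u_{ij})\notin J$. Take $M=S/J$, which has a free resolution $F$ of length at most $n$. The class of $\Delta$ in $M[\bs x]$ is nonzero, so there is a map $\pi\colon F_n\to S$ with $\pi\theta_{\bs x}(\Delta)\ne0$ in the residue field. The top row of \eqref{eq:diagram} is then a surjection $S/J\to S/(\bs f)$, and as above $J=(\bs f)$ has height $n$. Thus $S/J$ is an artinian complete intersection.
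\end{chunk}

\subsection*{Gorenstein rings}
For completeness we also prove \cite[Theorem~1.3]{BIK}, in the sharper form of \cite[Theorem~9.2]{IKM}. As in those papers the splitting comes from duality, but there is no need to pass to an artinian quotient.

\begin{theorem}
Assume that $A$ is Gorenstein, $\depth_AM\ge1$, and $\delta_A(M)=d\cdot\delta_A(A)$. Then $M\cong A^d\oplus W$ for some $W$. If moreover $M$ has rank at most $d$ at every minimal prime of $A$, or if $e_A(M)\le d\cdot e_A(A)$, then $M$ is free.
\end{theorem}

\begin{proof}
The ring $A$ is Cohen--Macaulay and $\fp$ is a minimal prime, so $\depth A=\dim A=\dim A/\fp=1$. By \ref{ch:basic} one has $I=Aa\cong\mco$ for some $a$, and there is an isomorphism $M[\fp]\cong I^{\oplus d}\subseteq A^d$. Multiplication by generators of $\fp$ embeds $M/M[\fp]$ in a finite direct sum of copies of $M$, so this quotient is zero or maximal Cohen--Macaulay. As $A$ is Gorenstein, $\Ext^1_A(M/M[\fp],A)=0$; see \cite[Theorems~3.3.7 and~3.3.10]{BH}. The isomorphism thus extends to a map $\vf\colon M\to A^d$.

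Theorem~\ref{th:main}(1) gives $aM=M[\fp]$, so $a\vf(M)=aA^d$. The annihilator of $a$ is $\fp$, hence $\vf(M)+\fp A^d=A^d$. Thus $\vf$ is onto, and splits. The last assertion follows as in the proof of Theorem~\ref{th:main}(4).
\end{proof}

\end{document}
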